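\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The small-flux exponent of\\ flux-conserving directed percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider directed percolation with a conserved flux, carried by channels which wander, split and coalesce. Small fluxes are believed to follow a power law, whose exponent has been obtained from a master equation and proposed to be exact in one dimension. We prove the power law in every dimension. In two or more dimensions, the probability of a non-zero flux below $\eps$ is asymptotic to a constant times $\eps^\lambda$. The exponent solves a renewal equation, whose truncations converge exponentially fast. In one dimension we show that $\lambda$ exists for all parameter values and is always strictly larger than the published value, which turns out to be a convexity bound. The full asymptotic form also holds in one dimension when the splitting probability exceeds $0.644$.
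\end{abstract}

\section{Introduction}
\label{sec: 1}

The percolation problem of Broadbent and Hammersley \cite{Bro+57} asks which channels of a random medium are reached by a fluid, and its directed version has become a standard model of non-equilibrium physics \cite{Hin00}. For processes such as leaching it also matters how much fluid each channel carries. Cucurull \emph{et al} \cite{Cuc+23}, extending a one-dimensional model of Kawagoe \emph{et al} \cite{Kaw+17}, attached a conserved flux $\phi$ to the channels. They argued, with support from simulations, that its steady-state density behaves as
\begin{equation}
\label{eq: 1.1}
P(\phi)\sim\phi^{-\alpha},\qquad \phi\to0 .
\end{equation}
Their equation for $\alpha$ contains probabilities which, in two dimensions, have to be simulated or approximated. In one dimension, where a channel splits with probability $p$ into fractions $r$ and $1-r$, both papers obtain
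\begin{equation}
\label{eq: 1.2}
r^{\alpha-1}+(1-r)^{\alpha-1}=\frac{3-p}{1-p},
\end{equation}
and this is proposed in \cite{Cuc+23} to be exact.

These arguments discard every coalescence, on the grounds that a channel with a small flux almost always meets one with a typical flux. However, its partner may be a fragment of the same small flux, which split off a few steps earlier. Such recombinations do not become rare as $\phi\to0$. Here we retain all of them, by following the cluster of sites which feed a given site and cutting its history whenever it narrows to a single point. This gives a proof of (\ref{eq: 1.1}), at the level of the distribution function, in every dimension. In two or more dimensions it gives an exact equation for $\lambda=1-\alpha$ and a formula for the amplitude. In one dimension we find that
\begin{equation}
\label{eq: 1.3}
\frac{3-p}{1-p}\;<\;r^{-\lambda}+(1-r)^{-\lambda}\;\le\;\frac{3-p}{1-p}+\frac1p ,
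\end{equation}
so that (\ref{eq: 1.2}) is not exact for any $p$ or $r$ in $(0,1)$.

Several of our ingredients have precedents. The backward dynamics is a discrete-time smoothing process \cite{Lig+81}. The model is related to the $q$-model of force chains \cite{Cop+96} and, in one dimension, to discrete Howitt--Warren flows \cite{Sch+14}, and its one-dimensional skeleton is the discrete net of Sun and Swart \cite{Sun+08}. Power laws at small values are well understood on trees \cite{Liu01,Mor+08}, where branches never recombine, and the use of a tilted renewal equation to obtain a power law is classical \cite{Gol91}. For a related lattice model, Bec and Ch\'etrite \cite{Bec+07} gave a power-law lower bound and a heuristic exponent. We are not aware of an earlier proof of (\ref{eq: 1.1}). The main difficulty is to show that long-lived large clusters do not control the small fluxes.

Section \ref{sec: 2} defines the model and its backward dynamics. Section \ref{sec: 3} states the results and derives the power law from two estimates on large clusters. These are proved for two or more dimensions in section \ref{sec: 4}, and for a range of parameters in one dimension in section \ref{sec: 5}. Section \ref{sec: 6} tests the exactness of (\ref{eq: 1.2}) and shows that the one-dimensional exponent always exists. Section \ref{sec: 7} discusses what remains open, and the consequences for elution.

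\section{Definition of the model}
\label{sec: 2}

\subsection{Forward dynamics}

The sites are the points $(x,t)\in\mathbb Z^d\times\mathbb Z$ with $x_1+\dots+x_d+t$ even. Each site carries an independent copy $\omega_{x,t}$ of a random probability vector $\omega$, indexed by the $2d$ unit vectors $e$. It sends a fraction $\omega_{x,t}(e)$ of its flux to $(x+e,t+1)$, and fluxes arriving at the same site are added. We assume that:
\begin{itemize}
\item with probability $1-p$, all of the flux goes in one uniformly chosen direction;
\item with probability $p\in(0,1)$, at least two entries of $\omega$ are non-zero;
\item $\EE\,\omega(e)=1/2d$, and all non-zero entries are at least some constant $r_0>0$.
\end{itemize}
This includes the two-branch and four-branch models of \cite{Cuc+23} in the flux-conserving case. When $d=1$ we use the rule of \cite{Kaw+17,Cuc+23}: a splitting site sends a fraction $\xi$ to the right, where $\xi$ equals $r$ or $1-r$ with equal probability, and $r_0=r\le\frac12$.

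\subsection{Backward dynamics}

A \emph{profile} is a function $h:\mathbb Z^d\to[0,1]$ with finite support on one sublattice. Starting from $h_0=h$, define
\begin{equation}
\label{eq: 2.1}
h_{n+1}(x)=\sum_e\omega_{x,-n-1}(e)\,h_n(x+e).
\end{equation}
We write $\PP_h$ for the law of this Markov chain, and omit the subscript when $h=\delta_0$. In that case $h_n(x)$ is the fraction of the flux at $(x,-n)$ which reaches $(0,0)$. The support $A_n$ of $h_n$ is called the \emph{cluster}, and the neighbours of its sites, one step further back, are their \emph{parents}. Set
\[
M_n=\sum_xh_n(x),\qquad m_n=\min_{x\in A_n}h_n(x),
\]
and let $A,M,m$ denote the same quantities for $h$. The maximum of $h_n$ never increases, and $m_{n+1}\ge r_0m_n$ while the cluster is non-empty.

If all fluxes equal one at time $-n$, the flux at the origin is $M_n$. This is a non-negative martingale, so it has a limit $\phi$, the steady-state flux. The same limit defines $\phi(x,t)$ at every site, and for any initial profile
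\begin{equation}
\label{eq: 2.2}
M_\infty=\sum_xh_n(x)\,\phi(x,-n),
\end{equation}
where the field $\phi(\cdot,-n)$ is independent of $h_0,\dots,h_n$. We study
\[
G(\eps)=\PP(0<\phi\le\eps).
\]
The letters $C,c$ denote positive constants whose values may change from line to line.

\section{Power-law distribution of fluxes}
\label{sec: 3}

\subsection{Equation for the exponent}

Let $\tau$ be the first $n\ge1$ with $|A_n|=1$, let $W=M_\tau\le1$, and define
\begin{equation}
\label{eq: 3.1}
Q(s)=\EE[W^{-s};\,\tau<\infty].
\end{equation}

\begin{theorem}
\label{th: 1}
Let $d\ge2$. The equation $Q(\lambda)=1$ has a unique root $\lambda>0$, near which $Q$ is finite, and
\begin{equation}
\label{eq: 3.2}
\lim_{\eps\to0}\frac{G(\eps)}{\eps^\lambda}=\mathcal C=\frac{\EE[\phi^{-\lambda};\,\phi>0,\ \tau=\infty]}{\lambda\,Q'(\lambda)}\in(0,\infty).
\end{equation}
The roots $\lambda_N$ of $\EE[W^{-s};\tau\le N]=1$ decrease to $\lambda$, and $\lambda_N-\lambda=O(e^{-cN})$.
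\end{theorem}

\begin{theorem}
\label{th: 2}
Let $d=1$. For all $p\in(0,1)$ and $r\in(0,\frac12]$ the limit $\lambda=\lim_{\eps\to0}\ln G(\eps)/\ln\eps$ exists and satisfies (\ref{eq: 1.3}). If $p^2>\sqrt2-1$, all the conclusions of Theorem \ref{th: 1} hold.
\end{theorem}

When $\omega$ takes finitely many values, the equation for $\lambda_N$ is a finite sum. For example, with
\[
S(s)=r^{-s}+(1-r)^{-s},
\]
the two-dimensional two-branch model has $\left(\frac{3-p}{4}\right)^3[1-p+pS(\lambda_1)]=1$.

The function $Q$ is increasing. We have $Q(0)<1$, because the cluster can die at the first step, and the term $\tau=1$ shows that $Q(s)\to\infty$. Hence
\[
\lambda_*=\sup\{s\ge0:Q(s)<1\}
\]
is finite, and $Q(\lambda_*)\le1$ by monotone convergence. We must exclude the possibilities that $Q$ jumps to infinity at $\lambda_*$, and that clusters which never return to a single site produce a heavier tail.

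\subsection{Returns to a single site}

\begin{lemma}
\label{le: 1}
Let $c_K=[(1-p)/2d]^{2dK^2}$. If $2\le|A|\le K$, then $\PP_h(\tau<K,\ W=m)\ge c_K$. If $|A|\le K$, the cluster dies within $K$ steps with probability at least $c_K$.
\end{lemma}

\begin{proof}
Let $h(x_*)=m$, and choose a coordinate which is not constant on $A$. One of the two extreme layers of $A$ in this coordinate does not contain $x_*$. So there are a direction $e$ and a site $y\in A\setminus\{x_*\}$ with $y-2e\notin A$. Let the parent $y-e$ send all its flux in direction $-e$, and every other parent in direction $e$. This deletes $y$ and translates the rest of the profile, by prescribing at most $2dK$ sites. Repeat until only the value $m$ is left. A single site dies if all its parents point away from it.
\end{proof}

In particular, almost surely either the cluster dies or $|A_n|\to\infty$.

Define $F_s(h)=\EE_h[W^{-s};\tau<\infty]$ if $|A|\ge2$, and $F_s(h)=M^{-s}$ if $|A|=1$. The next bound is uniform in the shape of the profile.

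\begin{lemma}
\label{le: 2}
For every non-zero profile, $F_{\lambda_*}(h)\le\sum_{x\in A}h(x)^{-\lambda_*}$.
\end{lemma}

\begin{proof}
Suppose that $Q(s)<1$. Summing over the successive returns to a single site gives
\[
Z(h):=\sum_{n\ge0}\EE_h[M_n^{-s};|A_n|=1]=\frac{F_s(h)}{1-Q(s)} .
\]
By linearity, $h_n=\sum_xh(x)h_n^x$, where $h_n^x$ starts from $\delta_x$. If $|A_n|=1$, then for some $x\in A$ the profile $h_n^x$ is supported on a single site, and its mass satisfies $M_n\ge h(x)M_n^x$. Hence $Z(h)\le\sum_xh(x)^{-s}Z(\delta_0)$, which is the required bound with exponent $s$. It extends to $s=\lambda_*$ by monotone convergence.
\end{proof}

\begin{lemma}
\label{le: 3}
The law of $\ln W$ on $\{\tau<\infty\}$ is not supported on a lattice $\ell\mathbb Z$.
\end{lemma}

\begin{proof}
Suppose that it is. Then $\ln M_n\in\ell\mathbb Z$ almost surely whenever $|A_n|=1$. Every non-zero entry of $\omega$ can occur as $W$ with $\tau=1$, so $\omega$ takes finitely many values. Fix one of them, $\omega^*$, with entries $u=\omega^*(e)>0$ and $u'=\omega^*(e')>0$, where $e\ne e'$.

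In the following construction all parents not mentioned point away from the cluster. First let $x=-e'$ and $x'=-e$ send all their flux to the origin, giving a cluster $\{x,x'\}$ with values $(1,1)$. Next let $x-e$ send all its flux to $x$, and let $x'-e$, which is not adjacent to $x$, use $\omega^*$. This translates the pair and multiplies the second value by $u$. After $k$ such steps, let the common parent $x-e=x'-e'$ of the current pair use $\omega^*$. We reach a single site of mass $u+u'u^k$, with positive probability. These distinct numbers accumulate at $u>0$, which is a contradiction.
\end{proof}

\subsection{Renewal argument}

Given $K$, let $T$ be the first $n\ge1$ with $|A_n|\le K$. We say that $({\rm E}_s)$ holds if there are $K$ and $C$ such that, for every profile $h$ which can be reached from $\delta_0$ and has $1\le|A|\le K$,
\begin{align}
\label{eq: 3.3}
\EE_h[m_T^{-s};\,T<\infty,\ A_T\ne\emptyset]&\le Cm^{-s},\\
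\label{eq: 3.4}
\PP_h(M_\infty\le\eps m,\ T=\infty)&\le C\eps^s\qquad(\eps>0).
\end{align}
If this holds for $s$, it holds for all smaller positive exponents.

\begin{proposition}
\label{pr: 1}
Assume $({\rm E}_s)$. If $Q(s)<1$, then $G(\eps)=O(\eps^s)$. If $s>\lambda_*$, then $Q(\lambda_*)=1$, $Q$ is finite slightly beyond $\lambda_*$, and (\ref{eq: 3.2}) holds with $\lambda=\lambda_*$.
\end{proposition}

\begin{proof}
\emph{Clusters which never return.} Let $G_\infty(\eps)=\PP(0<\phi\le\eps,\tau=\infty)$. If $\phi>0$, there is a last time $n\ge0$ with $|A_n|\le K$. By (\ref{eq: 3.4}),
\[
G_\infty(\eps)\le C\eps^s\sum_{n\ge0}\EE[m_n^{-s};\,n<\tau,\ 1\le|A_n|\le K].
\]
By Lemma \ref{le: 1}, each term with $n\ge1$ is at most $c_K^{-1}\EE[W^{-s};n<\tau<n+K]$. Therefore
\begin{equation}
\label{eq: 3.5}
G_\infty(\eps)\le C[1+Q(s)]\,\eps^s .
\end{equation}
On $\{\tau<\infty\}$, equation (\ref{eq: 2.2}) gives $\phi=W\phi'$, where $\phi'$ is an independent copy of $\phi$. So
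\begin{equation}
\label{eq: 3.6}
G(\eps)=G_\infty(\eps)+\EE[G(\eps/W);\tau<\infty].
\end{equation}
The remainder after $n$ iterations of this equation is at most $Q(0)^n$. If $Q(s)<1$, we obtain $G(\eps)\le C\eps^s\sum_nQ(s)^n$, which is the first claim.

\emph{Finiteness of $Q$ beyond $\lambda_*$.} Let $s>\lambda=\lambda_*$ and write $F=F_\lambda$. Let $\PP^*$ be the law of the trajectory up to time $\tau$, weighted by $W^{-\lambda}\mathbf 1_{\tau<\infty}/Q(\lambda)$. Let $0=T_0<T_1<\dots<T_\nu=\tau$ be the times at which $|A_n|\le K$. Given the past at a time $T_j<\tau$, with current profile $h$, the future has law $\PP_h$ weighted by $W^{-\lambda}\mathbf 1_{\tau<\infty}/F(h)$. (For $j=0$ the denominator is $Q(\lambda)$.) Lemmas \ref{le: 1} and \ref{le: 2} give
\begin{equation}
\label{eq: 3.7}
c_Km^{-\lambda}\le F(h)\le Km^{-\lambda}\qquad(1\le|A|\le K).
\end{equation}
For $j\ge1$, the event in Lemma \ref{le: 1} thus has conditional $\PP^*$-probability at least $c_K/K$. It follows that $\PP^*(\nu=j)\le Ce^{-cj}$.

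Put $\Delta_j=\max\{1,(m_{T_{j-1}}/m_{T_j})^{s-\lambda}\}$ for $j\le\nu$, and $\Delta_j=1$ afterwards. By (\ref{eq: 3.3}) and (\ref{eq: 3.7}), the conditional $\PP^*$-expectation of $\Delta_j$, given the past at $T_{j-1}$, is bounded by a constant $C_1$. Also $W^{-(s-\lambda)}\le\prod_j\Delta_j$. For $\eta\le\frac12$, the Cauchy--Schwarz and Jensen inequalities give
\[
\EE^*W^{-\eta(s-\lambda)}\le\sum_j\PP^*(\nu=j)^{1/2}\,C_1^{\eta j},
\]
which is finite for small $\eta>0$. So $Q$ is finite beyond $\lambda$, and hence continuous at $\lambda$. The definition of $\lambda_*$ now forces $Q(\lambda)=1$, and in particular $\lambda>0$.

\emph{Asymptotics.} The measure $\varpi({\rm d}u)=\EE[W^{-\lambda};\tau<\infty,-\ln W\in{\rm d}u]$ is a probability on $[0,\infty)$ with finite mean $Q'(\lambda)$. It is non-lattice by Lemma \ref{le: 3}. Iterating (\ref{eq: 3.6}) gives
\[
e^{\lambda u}G(e^{-u})=\sum_{n\ge0}(g*\varpi^{*n})(u),\qquad g(u)=e^{\lambda u}G_\infty(e^{-u}).
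\]
Apply (\ref{eq: 3.5}) with an exponent slightly above $\lambda$. This shows that $g(u)\le Ce^{-c|u|}$. Since $g$ is continuous almost everywhere, it is directly Riemann integrable. By the key renewal theorem \cite[ch.~XI]{Fel71}, the sum tends to $\int_{\mathbb R}g/Q'(\lambda)$ as $u\to\infty$, which is (\ref{eq: 3.2}). The limit is positive because $\PP(\phi>0,\tau=\infty)=[1-Q(0)]\,\PP(\phi>0)$, and we show below that $\EE\phi=1$.
\end{proof}

\section{Estimates for large clusters}
\label{sec: 4}

A large cluster can shrink only through an unlikely fluctuation of its whole boundary. In two or more dimensions the boundary grows with the cluster, and this will outweigh any power of $m_n$. Equations (\ref{eq: 4.1})--(\ref{eq: 4.4}) hold for all $d\ge1$.

\subsection{An exponential supermartingale}

Let $h'$ be the profile obtained from $h$ in one step. Its entries are independent, and $\bar h=\EE h'$ is the average of $h$ over neighbours. With $\|\cdot\|$ the $\ell^2$ norm, define the quadratic forms
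\[
D(h)=\|h\|^2-\|\bar h\|^2,\qquad J(h)=\|h\|^2-\EE\|h'\|^2,\qquad\Phi(h)=\|h\|^2-\tfrac12J(h).
\]
Then $0\le J\le D\le\|h\|^2$ and $\sum_x{\rm Var}\,h'(x)=D-J$. Also $D=\sum_xv(x)$, where $v(x)$ is the variance of the $2d$ numbers $h(x+e)$. The diagonal coefficient of $J$ is $B=1-\EE\sum_e\omega(e)^2\in(0,1)$. By independence, $\EE J(h')=J(\bar h)+B(D-J)$, so that
\[
\EE\Phi(h')-\Phi(h)\le-\tfrac12J-\tfrac12B(D-J)\le-\tfrac12BD .
\]
(The term $J$ is included in $\Phi$ because, in the two-branch model, $\|h\|^2$ alone does not decrease at a rate comparable with $D$.)

Set $\kappa=B/24d$ and $\Psi_\pm(h)=\kappa[\pm M+\Phi(h)/3]$. For functions with values in $[0,1]$, the partial derivatives of $J$ lie in $[-2,2]$, and those of $\Phi$ in $[-3,3]$. Thus the derivatives of $\Psi_\pm$ are bounded by $2\kappa$, and $\Psi_-$ is non-increasing in $h$.

The variable $h'(x)$ lies between the smallest and largest of the $h(x+e)$, an interval of squared length at most $4dv(x)$. We use the bounded-difference inequality \cite{McD89}: if changing the $i$th of a set of independent variables changes $Y$ by at most $c_i$, then $\EE e^{Y-\EE Y}\le\exp(\sum_ic_i^2/8)$. This gives
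\begin{equation}
\label{eq: 4.1}
\EE e^{\Psi_\pm(h')}\le\exp\left[\Psi_\pm(h)-\tfrac16\kappa BD+2d\kappa^2D\right]=\exp\left[\Psi_\pm(h)-2d\kappa^2D(h)\right].
\end{equation}
Iterating, and using $\Phi\ge0$, we see that $\EE e^{\kappa M_n}$ is bounded. Hence $\EE\phi=1$, and
\begin{equation}
\label{eq: 4.2}
\EE e^{\kappa\phi}<\infty,\qquad\EE_he^{-\kappa M_\infty}\le e^{\Psi_-(h)} .
\end{equation}

\subsection{Cost of a large cluster}

By the Loomis--Whitney inequality \cite{Loo+49}, a finite set $A$ meets at least $|A|^{(d-1)/d}$ lines parallel to one of the axes. On each such line, the site just beyond the last point of $A$ has neighbours both inside and outside $A$. Therefore $D(\mathbf 1_A)\ge|A|^{(d-1)/d}/4d$.

Now $\mathbf 1_{A_{n+1}}\ge(\mathbf 1_{A_n})'$ and $\Psi_-$ is non-increasing, so (\ref{eq: 4.1}) also applies to the sequence $\mathbf 1_{A_n}$. Since $-\kappa|A|\le\Psi_-(\mathbf 1_A)\le0$, we obtain, for every initial profile and $n\ge1$,
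\[
\EE_h\left[e^{\Psi_-(\mathbf 1_{A_n})};T\ge n\right]\le e^{-\gamma_K(n-1)},\qquad\gamma_K=\tfrac12\kappa^2K^{(d-1)/d}.
\]
It follows at once that
\begin{equation}
\label{eq: 4.3}
\PP_h(T=n)\le e^{\kappa K-\gamma_K(n-1)} .
\end{equation}
By (\ref{eq: 2.2}), $M_\infty\ge mr_0^n\sum_{x\in A_n}\phi(x,-n)$. Applying (\ref{eq: 4.2}) to $\mathbf 1_{A_n}$, with Markov's inequality, gives
\begin{equation}
\label{eq: 4.4}
\PP_h(M_\infty\le mr_0^n,\ T=\infty)\le e^{\kappa-\gamma_K(n-1)} .
\end{equation}
In particular, in every dimension, $\phi>0$ almost surely when the cluster survives.

\begin{proof}[Proof of Theorem \ref{th: 1}]
For $d\ge2$ we have $\gamma_K\to\infty$. Given any $s$, choose $K$ with $e^{-\gamma_K}<r_0^s$. Since $m_T\ge mr_0^T$, equation (\ref{eq: 4.3}) gives (\ref{eq: 3.3}), and (\ref{eq: 4.4}) gives (\ref{eq: 3.4}). Proposition \ref{pr: 1} now yields (\ref{eq: 3.2}).

For the truncations, (\ref{eq: 4.3}) with $K=1$ gives $\PP(N<\tau<\infty)\le Ce^{-cN}$. Because $Q$ is finite beyond $\lambda$, H\"older's inequality gives $\EE[W^{-\lambda};N<\tau<\infty]\le Ce^{-cN}$. The truncated sums increase with $N$, and for $s\ge0$ their derivatives are at least $\EE[\ln(1/W);\tau=1]>0$. So $0\le\lambda_N-\lambda\le Ce^{-cN}$. This last argument also applies when $d=1$, whenever the second part of Proposition \ref{pr: 1} does.
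\end{proof}

\section{Estimates in one dimension}
\label{sec: 5}

In one dimension $\gamma_K$ does not grow, and we need the actual cost of a large cluster. Write
\[
a=\frac{1+p}{2},\qquad b=\frac{1-p}{2},\qquad\rho=\frac{b^2}{a^2},\qquad q=q(s)=b+\tfrac12pS(s).
\]
Starting from $\delta_0$, the cluster is an interval of $w_n$ consecutive sites of one sublattice. At the next step its $w_n-1$ interior parents all belong to the cluster, and each of its two outer parents does so independently with probability $a$. Each value $h_{n+1}(x)$ lies between $h_n(x-1)$ and $h_n(x+1)$, so the profile remains unimodal. Its minimum is therefore at one of the ends.

\subsection{Empty and nearly empty sets}

For any initial set, $\rho^{|A_n|}$ is a martingale. Indeed, a parent adjacent to two sites of $A_n$ contributes a factor $\rho$, and a parent adjacent to one contributes $b+a\rho=\sqrt\rho$ on average. The limit is the indicator of extinction, so a set $A$ carries no flux with probability $\rho^{|A|}$. This recovers the known fact \cite{Sun+08,Cuc+23} that sites are occupied independently, with density $f=1-\rho=p/a^2$. We need to know that a \emph{small} total flux is almost as unlikely as none.

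\begin{lemma}
\label{le: 4}
For each $\theta\in(\rho,1)$ there is $C_\theta$ such that $\PP\big(\sum_{x\in A}\phi(x,0)\le1\big)\le C_\theta\,\theta^{|A|}$ for all finite sets $A$.
\end{lemma}

\begin{proof}
Let $\psi(u)=(1+u/\delta)^{-\eta}$, a form suggested by the gamma distributions of the $q$-model \cite{Cop+96}. We take $\eta$ small and fix $\delta$ by $\psi(1)=\theta$. We claim that, for $u,v\in[0,1]$,
\begin{equation}
\label{eq: 5.1}
b\psi(u)+b\psi(v)+p\,\EE\psi(\xi u+(1-\xi)v)\le\sqrt{\psi(u)\psi(v)} .
\end{equation}
This makes $\prod_x\psi(h_n(x))$ a supermartingale. Since $\psi(u)\ge e^{-\eta u/\delta}$, starting from $\mathbf 1_A$ gives $\EE e^{-\eta M_\infty/\delta}\le\theta^{|A|}$, and the lemma follows.

To prove (\ref{eq: 5.1}), take $u\ge v$ and set $e^{2z}=(\delta+u)/(\delta+v)$ and $X=\ln[\xi e^z+(1-\xi)e^{-z}]$. It suffices to show that
\begin{equation}
\label{eq: 5.2}
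(1-p)\cosh\eta z+p\,\EE e^{-\eta X}\le1\qquad\text{for }0\le\eta z\le t_0=\tfrac12\ln(1/\theta).
\end{equation}
As $0<t_0<\ln(a/b)$, we have $(1-p)\cosh t_0+pe^{-t_0}=be^{t_0}+ae^{-t_0}<1$. So there is $\beta\in(0,1)$ with $(1-p)\cosh t+pe^{-\beta t}\le1$ at $t=t_0$, and by convexity on all of $[0,t_0]$. For $z\ge z_0=\ln(1/r)/(1-\beta)$ we have $X\ge z+\ln r\ge\beta z$, which proves (\ref{eq: 5.2}) in this range.

For $z\le z_0$ we use $|X|\le z$ and $\EE X=\frac12\ln[1+4r(1-r)\sinh^2z]\ge cz^2$. If $\eta z_0\le1$, the left side of (\ref{eq: 5.2}) is at most $1-pc\eta z^2+\eta^2z^2$. This is at most one for small $\eta$.
\end{proof}

\subsection{A linear bound}

Label the sites of the cluster $i=1,\dots,w$ from the left, and let $k_i$ be the value of $h^{-s}$ at site $i$. By convexity, the interior parent of $i$ and $i+1$ satisfies
\begin{equation}
\label{eq: 5.3}
\EE\,h'^{-s}\le\tfrac12(k_i+k_{i+1}),
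\end{equation}
with strict inequality if $k_i\ne k_{i+1}$. The outer parent on the right has $\EE[h'^{-s};h'>0]=qk_w$, and similarly on the left.

Choose $\theta,\zeta\in(0,1]$ such that
\begin{equation}
\label{eq: 5.4}
\theta\zeta(2q-a)=b,
\end{equation}
and consider $R(h)=\theta^w\sum_ik_i\zeta^{w-i}$, with $R(0)=0$. We collect the coefficient of $k_i$ in the bound on $\EE R(h')$ which follows from (\ref{eq: 5.3}). If its left and right parents are interior, they contribute respectively
\[
\tfrac12\theta^{w-1}(b+a\theta)(b+a\theta\zeta)\,\zeta^{w-i},\qquad\tfrac12\theta^{w-1}(b+a\theta)(b+a\theta\zeta)\,\zeta^{w-i-1}.
\]
The sum of these is $\mu\,\theta^w\zeta^{w-i}$, where
\begin{equation}
\label{eq: 5.5}
\mu=\frac{(b+a\theta)(b+a\theta\zeta)(1+\zeta)}{2\theta\zeta}.
\end{equation}
For $i=w$ the right parent is outer and contributes $q\theta^w(b+a\theta)$. By (\ref{eq: 5.4}), this equals the second expression above. For $i=1$ the left parent contributes at most $q\theta^w\zeta^{w-1}$. Let $V$ be the sum of $R$ and its mirror image. Since $V\ge\theta^w(k_1+k_w)$, we have
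\begin{equation}
\label{eq: 5.6}
\EE V(h')\le(\mu+q\zeta^{w-1})\,V(h),\qquad V(h)\ge\theta^wm^{-s}.
\end{equation}

\begin{lemma}
\label{le: 5}
For $s>0$ let $\zeta=\sqrt{a/(2q-a)}$. Then $({\rm E}_s)$ holds if
\begin{equation}
\label{eq: 5.7}
qb(1+\zeta)^2<1\qquad\text{and}\qquad\zeta>b/a .
\end{equation}
\end{lemma}

\begin{proof}
We have $\zeta<1$ because $q>a$. Take $\theta=b\zeta/a$, which satisfies (\ref{eq: 5.4}). Then $\theta\in(\rho,1)$ and $\mu=qb(1+\zeta)^2<1$. Choose $K$ with $\mu+q\zeta^K<1$. For $1\le|A|\le K$ we have $V(h_1)\le Cm^{-s}$, so (\ref{eq: 5.6}) gives
\begin{equation}
\label{eq: 5.8}
\sum_{n\ge1}\EE_h[V(h_n);T\ge n]\le Cm^{-s}.
\end{equation}
This implies (\ref{eq: 3.3}), since $V(h_T)\ge\theta^Km_T^{-s}$ when $A_T\ne\emptyset$.

For $\eps<1$, let $\sigma$ be the first time at which the cluster is non-empty and $m_n\le\eps m$. If the cluster survives then $\sigma<\infty$, because $w_n\to\infty$ while $M_n$ converges. Moreover $m_\sigma>r\eps m$. By (\ref{eq: 2.2}), the event $M_\infty\le r\eps m$ then requires the total flux on $A_\sigma$ to be at most one. Lemma \ref{le: 4} gives
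\[
\PP_h(M_\infty\le r\eps m,\ T=\infty)\le C_\theta\,\EE_h[\theta^{w_\sigma};\sigma<T]\le C_\theta(\eps m)^s\,\EE_h[V(h_\sigma);\sigma<T].
\]
Together with (\ref{eq: 5.8}), this proves (\ref{eq: 3.4}).
\end{proof}

The term $\tau=1$ of $Q(s)$ is $2bq(s)$. Hence $\lambda_*\le\lambda_1$, where
\begin{equation}
\label{eq: 5.9}
q(\lambda_1)=\frac1{2b},\qquad\text{that is,}\qquad S(\lambda_1)=\frac{3-p}{1-p}+\frac1p .
\end{equation}
At $s=\lambda_1$ we have $\zeta^2=ab/(1-ab)$. The first inequality in (\ref{eq: 5.7}) reads $\zeta<\sqrt2-1$, which is equivalent to $p^2>\sqrt2-1$. The second reads $a^3>b(1-ab)$, and it then holds because $a>0.8$ and $b<0.2$. Both inequalities persist for slightly larger $s$. Proposition \ref{pr: 1} therefore proves the last assertion of Theorem \ref{th: 2}.

\section{Test of exactness in one dimension}
\label{sec: 6}

From now on $p\in(0,1)$ is arbitrary.

\subsection{The master-equation exponent is a strict bound}
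\label{sec: 6.1}

Let $s_0$ be the value of $1-\alpha$ predicted by (\ref{eq: 1.2}). The equation $S(s_0)=(3-p)/(1-p)$ is equivalent to $q(s_0)=a/2b$. This is precisely condition (\ref{eq: 5.4}) for $\theta=\rho$ and $\zeta=1$, and for these values (\ref{eq: 5.5}) gives $\mu=1$. When $\zeta=1$ the function $R$ is symmetric, so both outer parents contribute exactly what an interior parent would. It follows that
\[
R(h_n)=\rho^{w_n}\sum_{x\in A_n}h_n(x)^{-s_0}
\]
is a supermartingale, and that its only loss comes from (\ref{eq: 5.3}). In other words, (\ref{eq: 1.2}) is what one obtains by treating that convexity inequality as an equality.

The loss before time $\tau$ is not zero. With positive probability $h_1$ has the two values $1$ and $r$, and (\ref{eq: 5.3}) is then strict. Since $R(h_0)=\rho$ and $R(h_\tau)=\rho W^{-s_0}$, optional stopping gives
\begin{equation}
\label{eq: 6.1}
Q(s_0)<1 .
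\end{equation}

At $s=s_0$, the parameter of Lemma \ref{le: 5} is $\zeta=\sqrt{b/a}>b/a$, and
\[
qb(1+\zeta)^2=\tfrac12(\sqrt a+\sqrt b)^2<1 .
\]
So $({\rm E}_s)$ holds for some $s>s_0$, and there are two cases. If $\lambda_*<s$, Proposition \ref{pr: 1} gives $G(\eps)\sim\mathcal C\eps^{\lambda_*}$ and $Q(\lambda_*)=1$, so that $\lambda_*>s_0$ by (\ref{eq: 6.1}). If $\lambda_*\ge s$, it gives $G(\eps)=O(\eps^{s'})$ for all $s'<s$. In both cases
\begin{equation}
\label{eq: 6.2}
\liminf_{\eps\to0}\frac{\ln G(\eps)}{\ln\eps}>s_0 .
\end{equation}

For a bound in the other direction, let $I=\EE[\phi^{-\lambda_1};\phi>0]$. The decomposition $\phi=W\phi'$ shows that $I$ equals $Q(\lambda_1)I$ plus a strictly positive term. As $Q(\lambda_1)\ge1$, we must have $I=\infty$. So if the limit $\lambda$ exists, then $s_0<\lambda\le\lambda_1$. By (\ref{eq: 5.9}), this is (\ref{eq: 1.3}). It remains to prove existence.

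\subsection{Time reversal}

We use the reversibility of the skeleton, which is known from \cite{Sun+08} and can be seen as follows. An occupied site wets its left bond, its right bond, or both, with probabilities $b,b,p$. Now
\[
1-f=(b/a)^2,\qquad fb=(p/a)(b/a),\qquad fp=(p/a)^2 .
\]
So the bonds between two consecutive times are wetted independently, with probability $p/a$. This description is symmetric in time. Consequently the Markov chain of occupied sites and wetted bonds obeys the same rule when it is read backwards. The fractions $\xi$ are independent of the skeleton.

Accordingly, give each site independent \emph{backward arrows} (left, right or both, with probabilities $b,b,p$) and an independent fraction $\xi$. Start from a set $O\ni0$ of occupied sites at depth $0$, and from $g_0=\delta_0$. A site at depth $n+1$ is occupied if it receives an arrow from an occupied site at depth $n$. If it receives one such arrow, it copies the value of $g_n$ from that site. If it receives two, it takes their average with weights $\xi$ and $1-\xi$. Empty sites have value zero. Put
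\[
N_n=\sum_xg_n(x),\qquad\sigma_\eps=\inf\{n:N_n\le\eps\}.
\]

Write $\PP^{\rm st}$ for the case where $O$ is the steady-state occupied set, conditioned to contain $0$. Under this law, $(g_n)$ is distributed as $(h_n)$ restricted to the occupied sites, given $\phi>0$. Write $\PP^{\rm full}$ for the case where $O$ is the whole sublattice.

We note three properties. First, $N_{n+1}\ge rN_n$. Second, $g_n$ is linear in $g_0$. Third, enlarging $O$ can only decrease $g_n$, because it can only replace a weight $1$ by $\xi$ or $1-\xi$. In particular $\PP^{\rm st}(\sigma_\eps\le L)\le\PP^{\rm full}(\sigma_\eps\le L)$. There is also a converse.

\begin{lemma}
\label{le: 6}
For large $L$, uniformly in $\eps$,
\[
\PP^{\rm full}(\sigma_\eps\le L)\le e^{CL^{2/3}}\,\PP^{\rm st}(\sigma_\eps\le L)+e^{-cL^{7/6}} .
\]
\end{lemma}

\begin{proof}
Let $\ell=\lceil\sqrt L\rceil$, and use the same arrows and fractions for both initial conditions. The values $N_0,\dots,N_L$ agree if the occupied sets agree on $[-2\ell,2\ell]$ at depth $0$ and on $[-2L,2L]$ at depth $\ell$.

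A site $y$ at depth $\ell$ is occupied exactly when $O$ meets the set $I(y)$ of sites at depth $0$ which are joined to $y$ by arrows. This set is generated in the same way as $A_\ell$. If it is non-empty, it is an interval bounded by the endpoints of two walks from $y$, each of which steps outwards with probability $a$. The right-hand walks from different sites are independent until they meet, and coincide afterwards. The same is true of the left-hand walks.

Call a walk \emph{slow} if its outward displacement is less than $p\ell/2$. By Hoeffding's inequality this has probability at most $e^{-p^2\ell/8}$. Walks of the same kind with distinct endpoints have never met. So, for $y\in[-2L,2L]$, the probability that the slow walks of either kind have at least $k$ distinct endpoints is at most $2(2L+1)^ke^{-kp^2\ell/8}$. For $k=\lceil L^{2/3}\rceil$ this is at most $e^{-cL^{7/6}}$.

Let $\Sigma$ consist of the sites of $[-2\ell,2\ell]$, every $\lfloor p\ell/2\rfloor$-th site of $[-3L,3L]$, and the endpoints of the slow walks. Every non-empty $I(y)$ meets $\Sigma$, since it either has a slow end or contains at least $p\ell/2$ sites. Thus $O\supset\Sigma$ ensures agreement. The set $\Sigma$ depends only on the arrows, and outside the exceptional event it has at most $CL^{2/3}$ elements. Given the arrows and fractions, $O\supset\Sigma$ has probability at least $f^{|\Sigma|}$.
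\end{proof}

\subsection{Existence of the exponent}

For $\chi>0$ let $H_\chi(\eps)=\EE^{\rm full}e^{-\chi\sigma_\eps}$. Take $\eps,\delta\in(0,1)$, and suppose that $\sigma=\sigma_\eps$ is finite, so that $N_\sigma\ge r\eps$. Restart the dynamics from each site $x$ at depth $\sigma$, with all sites occupied, and call the resulting total $N^x_n$. Each $N^x$ is a copy of the full process, independent of the past. Linearity and monotonicity give
\[
N_{\sigma+n}\ge\sum_xg_\sigma(x)N_n^x .
\]
If $N_{\sigma+n}\le\eps\delta$, the sites with $N_n^x\le2\delta/r$ must carry at least half of the weight $g_\sigma$. With $\sigma^x$ denoting the hitting times of $N^x$, it follows that
\[
e^{-\chi(\sigma_{\eps\delta}-\sigma)}\le2\sum_x\frac{g_\sigma(x)}{N_\sigma}\,e^{-\chi\sigma^x_{2\delta/r}},
\qquad\text{and so}\qquad
H_\chi(\eps\delta)\le2H_\chi(\eps)H_\chi(2\delta/r).
\]
Thus the monotone function $u\mapsto\ln[2H_\chi(2e^{-u}/r)]$ is subadditive on $[0,\infty)$. By Fekete's lemma,
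\[
\lambda(\chi)=\lim_{\eps\to0}\frac{\ln H_\chi(\eps)}{\ln\eps}
\]
exists in $[0,\infty]$. It is non-decreasing in $\chi$, and we set $\lambda=\lim_{\chi\downarrow0}\lambda(\chi)$. Below we take $L=\lceil\Lambda\ln(1/\eps)\rceil$, with $\Lambda$ a constant.

\emph{Lower bound on $G$.} Suppose that $\lambda(\chi)<\infty$, and choose $\Lambda>\lambda(\chi)/\chi$. Then
\[
\PP^{\rm full}(\sigma_\eps\le L)\ge H_\chi(\eps)-e^{-\chi L}=\eps^{\lambda(\chi)+o(1)} .
\]
By Lemma \ref{le: 6}, the lower bound $\eps^{\lambda(\chi)+o(1)}$ also holds under $\PP^{\rm st}$. By (\ref{eq: 4.2}), all fluxes $\phi(x,-n)$ with $|x|\le n\le L$ are at most $L^2$, except on an event whose probability is smaller than every power of $\eps$. Outside that event, $\sigma_\eps\le L$ implies $\phi\le\eps L^2$, by (\ref{eq: 2.2}). Hence $G(\eps L^2)\ge\eps^{\lambda(\chi)+o(1)}$, and letting $\chi\downarrow0$ gives $\limsup\ln G(\eps)/\ln\eps\le\lambda$.

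\emph{Upper bound on $G$.} Let $\theta\in(\rho,b/a)$. Stopping when $m_n$ first falls to $\eps$ or below, as in the proof of Lemma \ref{le: 5}, gives
\[
G(r\eps)\le C_\theta\sum_{n\ge1}\EE[\theta^{w_n};\,w_n\ge1,\ m_n\le\eps].
\]
For $w_n\ge1$, one step multiplies $(b/a)^{w_n}$ on average by $4ab=1-p^2$. The terms with $n>L$ therefore sum to at most $C(1-p^2)^L$.

For $n\le L$ we have $\theta^{w_n}\le(\theta/\rho)^{L+1}\rho^{w_n}$. Given $h_n$, a chosen site at which the minimum is attained is the only occupied site of $A_n$ with probability $f\rho^{w_n-1}$. In that case $\phi>0$ and $N_n=m_n$. So
\[
\EE[\rho^{w_n};w_n\ge1,\ m_n\le\eps]\le\PP^{\rm st}(\sigma_\eps\le L)\le e^{\chi L}H_\chi(\eps).
\]
Combining these estimates,
\[
\liminf_{\eps\to0}\frac{\ln G(\eps)}{\ln\eps}\ge\min\left\{\Lambda\ln\frac1{1-p^2},\ \lambda(\chi)-\Lambda\left(\chi+\ln\frac\theta\rho\right)\right\}.
\]
Let $\theta\downarrow\rho$ and $\chi\downarrow0$, and then let $\Lambda\to\infty$. The right side tends to $\lambda$. The limit therefore exists, and by section \ref{sec: 6.1} it is finite and satisfies (\ref{eq: 1.3}). This completes the proof of Theorem \ref{th: 2}.

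\section{Conclusions, implications for elution}
\label{sec: 7}

We have proved that small fluxes follow a power law in every dimension. In two or more dimensions, and in one dimension for $p^2>\sqrt2-1$, the exponent $\alpha=1-\lambda$ is determined by the exact equation $Q(\lambda)=1$. The amplitude is then a true constant. This is so even for equal splitting, where a description without recombination would allow log-periodic oscillations: by Lemma \ref{le: 3}, recombination removes them.

In one dimension the occupations are independent, as found in \cite{Cuc+23}, but this does not make (\ref{eq: 1.2}) exact. The true value of $\alpha$ is always smaller. By (\ref{eq: 1.3}), the relative error in the right side of (\ref{eq: 1.2}) is at most $(1-p)/[p(3-p)]$, so the formula becomes accurate as $p\to1$.

Some questions remain open. Our results concern the distribution function, and we have not shown that a density exists. We have no closed form for $\lambda$. For $d=1$ and $p^2\le\sqrt2-1$ we have established the exponent, but not in general the amplitude or the identity $Q(\lambda)=1$. Both follow at any parameter values for which some truncated root $\lambda_N$ satisfies (\ref{eq: 5.7}), which is a finite computation.

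Finally, in the elution model of \cite{Cuc+23} the rate of solute removal at time $t$ is proportional to $\EE[\phi e^{-\phi t}]$, in suitable units. Wherever (\ref{eq: 3.2}) holds, integration by parts and dominated convergence give
\begin{equation}
\EE[\phi e^{-\phi t}]=\int_0^\infty G(\eps)(\eps t-1)e^{-\eps t}\,{\rm d}\eps\sim\mathcal C\,\lambda\,\Gamma(1+\lambda)\,t^{-1-\lambda}.
\end{equation}
This confirms the algebraic decay predicted there, and identifies its exponent and prefactor. In one dimension the decay is strictly faster than (\ref{eq: 1.2}) would imply.

\end{document}
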